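\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Einstein-Podolsky-Rosen correlations of large spins and unbounded violation of Bell inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study two nonrelativistic spin-$s$ particles in the singlet state, whose spin components are measured in bounded detectors by observers in relative motion. The spin correlation function is a cosine reduced by a localization factor, and for $s\geq2$ it always has a local hidden-variable model. We prove that the joint probabilities behave in the opposite way. They violate a Bell inequality, with no event discarded, whenever the product of visibility and detection efficiency exceeds $Cs^{-2/9+\varepsilon}$. Readout errors of any fixed size are allowed. Thus for any detectors, velocities and measurement times that give a nonzero coincidence probability, the experiment is nonlocal at all sufficiently large spins. We also prove that the largest ratio of quantum value to local bound attainable with spin components lies between $cs^{1/6-\varepsilon}$ and $C\sqrt{s}\ln s$. The local bound follows from a weighted Fourier restriction theorem.
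\end{abstract}

\maketitle

\section{Introduction}

Bell showed that the spin version of the Einstein-Podolsky-Rosen (EPR) experiment has no local realistic description \cite{EPR,Bell}. His argument concerns two spins $\frac12$ and ignores the position of the particles. Volovich observed that bounded detectors multiply the singlet correlation by the probability $g$ of finding both particles inside them, and that for small $g$ the correlation function has a local representation \cite{Volovich}. Caban, Rembieli\'nski, Smoli\'nski and Walczak derived the correlation function for moving observers, unequal times and arbitrary spin, and also treated identical particles \cite{CRSW}. For the spin-$\frac12$ singlet they found that localization and motion change only the amplitude of the cosine law. At this spin the loss of particles can hide nonlocality completely: with independent detections of efficiency at most $2/3$, all the probabilities have a local model \cite{GG}.

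It is natural to ask what happens at higher spin when the observers still measure only spin components. Mermin found a violation for every $s$, in a range of angles that shrinks as $s$ grows \cite{Mermin}. Garg and Mermin removed the shrinking of the range \cite{GM}. Peres used the parity of the outcomes and obtained a Clauser-Horne-Shimony-Holt value tending to $2.481$, about $1.24$ times the local bound \cite{Peres}. The value $2\sqrt2$ can be approached with observables that are not functions of a spin component \cite{GP}. A numerical study found that resistance to noise grows with the dimension for multiport measurements, but judged Stern-Gerlach measurements unsuitable for this purpose \cite{Kaszlikowski}. More recently, Ku\'s, Mostowski and Pietraszewicz argued statistically that most Bell inequalities are violated at best marginally by spin components of a large-spin singlet \cite{KMP}.

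Unbounded violations and vanishing efficiency thresholds are known in high dimension, for specially designed measurements \cite{Massar,Junge,BRSW}. To our knowledge, neither has been established for spin components of the singlet. Our goal is to prove both, in the setting of Ref.~\cite{CRSW}. The closest earlier test is that of Peres \cite{Peres}, from which we take angles of order $1/s$ and oscillating functions of the outcomes. We replace parity by a band of frequencies, and four directions by a two-dimensional grid. Bounding the local value by an inequality of Fourier analysis is in the spirit of Ref.~\cite{BRSW}, where hypercontractivity plays this role.

In Sec.~\ref{sec:epr} we calculate the joint probabilities for distinguishable and for identical particles. In Sec.~\ref{sec:bell} we state and prove the two theorems. Section~\ref{sec:concl} discusses their consequences and limitations. The facts we need about Bessel functions and Fourier restriction are stated in the Appendix.

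\section{EPR correlations}\label{sec:epr}

We put $\hbar=1$, $d=2s+1$ and $\sigma=s+\frac12$. Two observers move with velocities $\vec w_A$ and $\vec w_B$ relative to the source. Their detectors occupy bounded regions $A$ and $B$ in their own frames. At times $t_A$ and $t_B$ they measure the spin components along unit vectors $\vec a$ and $\vec b$. An empty detector gives the outcome $\emptyset$. For convenience the second observer records minus the measured component.

\subsection{Distinguishable particles}

Galilean boosts translate the detector regions, and neither boosts nor the free Hamiltonian $H$ act on the spin \cite{CRSW}. In the Heisenberg picture, the outcome $m$ of the first observer therefore corresponds to the projector $Q_A\Pi_{\vec a}^m$. Here $\Pi_{\vec a}^m$ projects on the eigenvalue $m$ of $\vec a\cdot\vec S$, and
\begin{equation}
Q_A=e^{iHt_A}\,1_{A+\vec w_At_A}(\vec X)\,e^{-iHt_A}.
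\end{equation}
We define $Q_B$ in the same way. Let the state be
\begin{equation}
\varrho\otimes\big[v|S\rangle\langle S|+(1-v)I/d^2\big],\qquad
|S\rangle=d^{-1/2}\sum_{m=-s}^s(-1)^{s-m}|m\rangle|-m\rangle ,
\end{equation}
where $\varrho$ is an arbitrary spatial state and $v\in[0,1]$ is the visibility. The detection probabilities are
\begin{equation}
g=\Tr[\varrho\,Q_A\otimes Q_B],\qquad P_A=\Tr[\varrho\,Q_A\otimes I],\qquad P_B=\Tr[\varrho\,I\otimes Q_B].
\end{equation}
In the singlet, the result $m$ has probability $1/d$ and leaves the other spin with component $-m$ along $\vec a$. Hence the distribution for the singlet with perfect detection is
\begin{equation}\label{q}
q(m,m'|\vec a,\vec b)=\frac1d\Tr\big(\Pi_{\vec a}^m\Pi_{\vec b}^{m'}\big)
=\frac1d\big|\langle m'|e^{-i\theta S_y}|m\rangle\big|^2,
\end{equation}
where $\theta$ is the angle between $\vec a$ and $\vec b$. The full distribution is
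\begin{equation}\label{p}
p(m,m')=g\Big[vq+\frac{1-v}{d^2}\Big],\qquad
p(m,\emptyset)=\frac{P_A-g}{d},\qquad
p(\emptyset,m')=\frac{P_B-g}{d},
\end{equation}
and the remaining probability belongs to $(\emptyset,\emptyset)$. The regions, velocities and times enter only through $g$, $P_A$ and $P_B$. We call
\begin{equation}
\eta=g/\sqrt{P_AP_B}\leq1
\end{equation}
the efficiency. For independent detections with equal probabilities it is the usual detection efficiency.

The correlation function of the two spin components is
\begin{equation}\label{corr}
\mathcal C(\vec a,\vec b)=-\tfrac13\,gv\,s(s+1)\,\vec a\cdot\vec b .
\end{equation}
For $s=\frac12$ and $v=1$ this is the singlet formula of Ref.~\cite{CRSW}. For $s\geq2$ it cannot reveal nonlocality. Indeed, let $\vec c$ be a shared uniformly random unit vector. Let the first component be $s\,\mathrm{sgn}(\vec c\cdot\vec a)$, and let the second be $\pm s$ with mean $-\lambda s\,\vec c\cdot\vec b$. This reproduces Eq.~\eqref{corr} for $\lambda=2gv(s+1)/3s\leq1$.

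\subsection{Identical particles}

The spin singlet has exchange symmetry $(-1)^{2s}$, so the spatial wave function is symmetric for both bosons and fermions. We take $v=1$ and $t_A=t_B$, and assume that the detectors are disjoint at that time. Then $Q_AQ_B=0$.

An observer records a spin component if exactly one particle is inside the detector, and records $\emptyset$ otherwise. The projectors of the first observer are
\begin{equation}
Q_A\Pi_{\vec a}^m\otimes(I-Q_A)+(I-Q_A)\otimes Q_A\Pi_{\vec a}^m .
\end{equation}
They commute with those of the second observer, and the product for outcomes $m,m'$ is
$Q_A\Pi_{\vec a}^m\otimes Q_B\Pi_{\vec b}^{-m'}+Q_B\Pi_{\vec b}^{-m'}\otimes Q_A\Pi_{\vec a}^m$.
Thus Eq.~\eqref{p} holds again, with
\begin{equation}
g=2\Tr[\varrho\,Q_A\otimes Q_B],\qquad P_A=2\Tr[\varrho\,Q_A\otimes(I-Q_A)],
\end{equation}
and similarly for $P_B$. Everything below applies to both kinds of particles.

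\section{Bell inequalities}\label{sec:bell}

We also allow imperfect readout. The recorded values are $u=m+\nu_A$ and $u'=m'+\nu_B$, where the errors are integers with $|\nu_A|,|\nu_B|\leq\Delta$. They are independent of the directions and of the true outcomes. A \emph{local model} is a mixture of deterministic assignments of a recorded value, possibly $\emptyset$, to each direction of each observer.

\medskip
\noindent\textbf{Theorem 1.} \textit{For every $\varepsilon>0$ and every integer $\Delta\geq0$ there is a constant $C$ with the following property. If}
\begin{equation}\label{threshold}
v\eta\geq Cs^{-2/9+\varepsilon},
\end{equation}
\textit{then the probabilities \eqref{p}, read out with errors at most $\Delta$, violate a Bell inequality with $O(s^{4/3})$ directions per observer.}
\medskip

To measure the size of the violation, consider all real linear expressions $\B$ in the joint probabilities for finitely many directions. Let $\beta(\B)$ be the maximum of $|\B|$ over local models with outcomes $-s,\dots,s$. As in Refs.~\cite{Junge,BRSW}, define the largest violation by
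\begin{equation}
V(s)=\sup_{\B}\,|\B(q)|/\beta(\B).
\end{equation}

\noindent\textbf{Theorem 2.} \textit{For every $\varepsilon>0$ there are constants $c,C>0$ such that, for all $s\geq2$,}
\begin{equation}\label{V}
c\,s^{1/6-\varepsilon}\leq V(s)\leq C\sqrt s\,\ln s .
\end{equation}

The idea is as follows. At small angles, the difference of the outcomes of two classical tops has the characteristic function $J_0(r\omega)$, where $r$ is a rescaled angle. Quantum mechanics replaces it by $J_0(2r\sin\frac\omega2)$. As a function of direction and outcome, the classical correlation thus has its spectrum on the cone $|\xi|=\omega$. The quantum one has its spectrum on the strictly convex surface $|\xi|=2\sin\frac\omega2$. A deterministic assignment is the graph of a function, and the Fourier transform of a graph cannot concentrate on such a surface.

Below, $C$ denotes constants that may change from line to line and depend at most on $\varepsilon$ and $\Delta$.

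\subsection{The inequality}

\textit{Parameters.} We choose an integer $n$ and a number $h$ such that
\begin{equation}\label{param}
n_0\leq n\leq h\leq\sigma/2,\qquad hn^2\leq\kappa\sigma^2 .
\end{equation}
The constants $n_0\geq\max(1,2\Delta)$ and $0<\kappa\leq\frac1{16}$ depend only on $\Delta$ and are fixed in Sec.~\ref{sec:quantum}. These conditions imply $n\leq\sigma/4$.

\textit{Directions.} Both observers use the $n^2$ directions
\begin{equation}
\vec a(x)=\Big(x_1/\sigma,\;x_2/\sigma,\;\sqrt{1-|x|^2/\sigma^2}\Big),\qquad x\in\{1,\dots,n\}^2 .
\end{equation}

\textit{Blocks of outcomes.} Divide the lattice $s+\mathbb Z$ into blocks of $n$ consecutive points. Let $I_1,\dots,I_b$ be the blocks contained in $[-h,h]$. There is at least one, and we put $\mu=bn/d$. Let $I_j^+$ be the union of $I_j$ with the four nearest blocks on each side. Denote the midpoint of $I_j$ by $m_j$, and put
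\begin{equation}
\gamma_j=\sqrt{1-m_j^2/\sigma^2}\in[\sqrt3/2,\,1].
\end{equation}

\textit{Coefficients.} Put $\omega(\rho)=2\arcsin(\rho/2)$ and $\rho_0=1/(8\Delta+2)$. Fix a smooth function $\chi$ supported in $(\rho_0,2\rho_0)$, with $0\leq\chi\leq1$ and $\chi\not\equiv0$. For $z\in\mathbb R^2$ with $|z|=r$, define
\begin{equation}\label{K}
K(r,k)=\int\chi(\rho)J_0(r\rho)\cos[k\omega(\rho)]\,\rho\,d\rho
=\frac1{2\pi}\,\mathrm{Re}\int\chi(|\xi|)\,e^{i[z\cdot\xi+k\omega(|\xi|)]}\,d^2\xi .
\end{equation}

The Bell expression and the two marginal terms that accompany it are
\begin{gather}
\B=\frac1{n^3}\sum_{x,y}\sum_{j=1}^b\sum_{u\in I_j}\sum_{u'\in I_j^+}
K(\gamma_j|x-y|,\,u-u')\,p(u,u'|x,y),\label{B}\\
N_A=\frac1{n^2}\sum_{x}\sum_{j=1}^b p(u\in I_j|x),\qquad
N_B=\frac1{n^2}\sum_{y}\sum_{j=1}^b p(u'\in I_j^+|y).
\end{gather}
All probabilities are unconditional, so no event is discarded. Always $N_A\leq1$ and $N_B\leq9$. We will show that every local model satisfies
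\begin{equation}\label{ineq}
|\B|\leq\delta_n\sqrt{N_AN_B},\qquad \delta_n=Cn^{-1/3+\varepsilon}.
\end{equation}
This is equivalent to the family of linear inequalities $\pm\B\leq\frac12\delta_n(tN_A+N_B/t)$ with $t>0$.

\subsection{Local models}

Since Eq.~\eqref{ineq} is a family of linear inequalities, it suffices to consider deterministic assignments $u(x)$ and $u'(y)$. Put
\begin{equation}
E_j=\{x:u(x)\in I_j\},\qquad F_j=\{y:u'(y)\in I_j^+\}.
\end{equation}
Then $\sum_j|E_j|=n^2N_A$ and $\sum_j|F_j|=n^2N_B$. We proceed in three steps.

(i) \textit{The graph of an assignment.} Fix $j$, and for $x\in E_j$ put
\begin{equation}
z_x=\big(\gamma_jx,\;u(x)-m_j\big)\in\mathbb R^3 .
\end{equation}
Let $X$ be the union of the balls of radius $\frac13$ centered at these points. The first two coordinates of the centers lie on a square lattice of spacing $\gamma_j\geq\sqrt3/2$, with at most one center over each lattice point. Hence the balls are disjoint, $X$ has volume $|X|\leq n^2$, and every ball of radius $r\geq1$ meets $X$ in volume at most $Cr^2$. Moreover, $X$ lies within distance $6n$ of the origin. These properties hold however irregular $u$ is.

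For $f$ supported in the annulus $\rho_0\leq|\xi|\leq2\rho_0$, let
\begin{equation}
\mathcal Ef(z)=\int e^{iz\cdot(\xi,\,\omega(|\xi|))}f(\xi)\,d^2\xi .
\end{equation}
H\"older's inequality and the restriction estimate \eqref{restr} give
\begin{equation}
\|\mathcal Ef\|_{L^2(X)}^2\leq|X|^{1/3}\|\mathcal Ef\|_{L^3(X)}^2\leq Cn^{2/3+\varepsilon}\|f\|_2^2 .
\end{equation}
Differentiating $\mathcal Ef$ multiplies $f$ by a bounded function, so the same bound holds for its first and second derivatives. By the Sobolev inequality in three dimensions, the value of a function at the center of each ball is bounded by the $L^2$ norms of its derivatives of order at most two on that ball. Therefore
\begin{equation}\label{points}
\sum_{x\in E_j}|\mathcal Ef(z_x)|^2\leq Cn^{2/3+\varepsilon}\|f\|_2^2 .
\end{equation}

(ii) \textit{Duality.} This step is standard in the study of Fourier transforms of fractal measures \cite{DGOWWZ}. Put
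\begin{equation}
\Phi_j(\xi)=\sum_{x\in E_j}e^{iz_x\cdot(\xi,\,\omega(|\xi|))},
\end{equation}
and take $f=\chi\overline{\Phi}_j$. Then $\|f\|_2^2\leq\int\chi|\Phi_j|^2$. By the Cauchy-Schwarz inequality and Eq.~\eqref{points},
\begin{equation}
\int\chi|\Phi_j|^2=\sum_{x\in E_j}\mathcal Ef(z_x)
\leq\Big(Cn^{2/3+\varepsilon}|E_j|\int\chi|\Phi_j|^2\Big)^{1/2}.
\end{equation}
Thus $\int\chi|\Phi_j|^2\leq Cn^{2/3+\varepsilon}|E_j|$. Define $\Psi_j$ in the same way from the points $(\gamma_jy,\,u'(y)-m_j)$ with $y\in F_j$. The same argument gives $\int\chi|\Psi_j|^2\leq Cn^{2/3+\varepsilon}|F_j|$.

(iii) \textit{Summation over blocks.} By Eq.~\eqref{K},
\begin{equation}
\B=\frac1{2\pi n^3}\sum_j\mathrm{Re}\int\chi\,\Phi_j\overline{\Psi}_j\,d^2\xi .
\end{equation}
Two more applications of the Cauchy-Schwarz inequality give
\begin{equation}
|\B|\leq Cn^{-7/3+\varepsilon}\sum_j\sqrt{|E_j||F_j|}\leq Cn^{-1/3+\varepsilon}\sqrt{N_AN_B},
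\end{equation}
which is Eq.~\eqref{ineq}.

\subsection{The quantum value}\label{sec:quantum}

Let $\B_S$ be the value of $\B$ for the singlet with perfect detection. We show that
\begin{equation}\label{BS}
\B_S\geq c_1\mu ,
\end{equation}
where $c_1>0$ depends only on $\Delta$. It is enough to do this for fixed errors $\nu_A,\nu_B$.

Fix $x$, $y$, $j$ and a true outcome $m$ with $m+\nu_A\in I_j$. There are $n$ such outcomes, and all are allowed because $|m|\leq\sigma/2+\Delta\leq s$. They satisfy $|m-m_j|\leq n$. Put $r=\gamma_j|x-y|$, so that $r\leq\sqrt2\,n$.

(i) \textit{The angle.} Projecting the sphere onto its equatorial plane does not increase lengths. Lifting the segment from $x/\sigma$ to $y/\sigma$ to the sphere increases its length by a factor at most $(1-2n^2/\sigma^2)^{-1/2}\leq1+2n^2/\sigma^2$. So the angle $\theta$ between $\vec a(x)$ and $\vec a(y)$ satisfies
\begin{equation}\label{angle}
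0\leq\sigma\theta-|x-y|\leq3n^3/\sigma^2,\qquad \theta\leq2n/\sigma .
\end{equation}

(ii) \textit{Comparison with a shift.} The approximation of small rotations by Bessel functions is classical, but we need a bound on its error. Embed the spin space in the space of square-summable sequences on $s+\mathbb Z$. Let $W|l\rangle=|l+1\rangle$ and $Z|l\rangle=l|l\rangle$. Put $\zeta(t)=\sqrt{\sigma^2-t^2}$ for $|t|\leq\sigma$, and $\zeta(t)=0$ otherwise. Then
\begin{equation}
S_y=\frac1{2i}\Big[W\zeta(Z+\tfrac12)-\zeta(Z+\tfrac12)W^\dagger\Big].
\end{equation}
Let $T=(W-W^\dagger)/2i$. By the generating function \eqref{gen},
\begin{equation}
\phi_\tau\equiv e^{-i\tau rT}|m\rangle=\sum_{k\in\mathbb Z}(-1)^kJ_k(\tau r)\,|m+k\rangle ,\qquad0\leq\tau\leq1 .
\end{equation}
We have $\zeta(m_j)=\gamma_j\sigma$ and $|m_j|\leq h$. For every real $t$,
\begin{equation}
|\zeta(t)-\zeta(m_j)|\leq\frac{|t^2-m_j^2|}{\zeta(m_j)}
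\leq\frac2\sigma\Big[(t-m_j)^2+2h|t-m_j|\Big].
\end{equation}
The moments \eqref{moments} and the bound $|m-m_j|\leq n$ give
\begin{equation}
\|(Z\pm\tfrac12-m_j)\phi_\tau\|\leq Cn,\qquad
\|(Z\pm\tfrac12-m_j)^2\phi_\tau\|\leq Cn^2 .
\end{equation}
Since $n\leq h$, it follows that $\|(S_y-\gamma_j\sigma T)\phi_\tau\|\leq Chn/\sigma$. Now use Duhamel's formula, $\|T\|=1$, and Eqs.~\eqref{angle} and \eqref{param}:
\begin{equation}
\big\|e^{-i\theta S_y}|m\rangle-\phi_1\big\|
\leq\int_0^1\|(\theta S_y-rT)\phi_\tau\|\,d\tau
\leq\theta\,\frac{Chn}{\sigma}+|\gamma_j\sigma\theta-r|
\leq C\,\frac{hn^2}{\sigma^2}\leq C\kappa .
\end{equation}
For unit vectors, the distance in $\ell^1$ between the squared moduli is at most twice the distance between the vectors. By Eq.~\eqref{q}, the conditional distribution of $k=m'-m$ therefore satisfies
\begin{equation}\label{TV}
\sum_k\big|q(m+k|m)-J_k(r)^2\big|\leq C_2\kappa ,
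\end{equation}
with an absolute constant $C_2$.

(iii) \textit{The mean of the coefficient.} We have $u-u'=\nu-k$, where $\nu=\nu_A-\nu_B$. On the support of $\chi$,
\[
|\nu|\,\omega(\rho)\leq2\pi\Delta\rho_0<\pi/4,\qquad 2\sin[\omega(\rho)/2]=\rho .
\]
The addition theorem \eqref{add} and the bound \eqref{lower} give
\begin{equation}\label{main}
\sum_kJ_k(r)^2K(r,\nu-k)=\int\chi(\rho)J_0(r\rho)^2\cos[\nu\omega(\rho)]\,\rho\,d\rho\geq\frac{c_0}{1+r}.
\end{equation}

Two corrections separate this sum from the conditional mean of the coefficient in Eq.~\eqref{B}. The first is the error \eqref{TV}. The second is the restriction $u'\in I_j^+$. It holds whenever $|k|\leq3n$, because $|\nu|\leq n$. By Eq.~\eqref{tail}, the remaining values of $k$ have Bessel weight at most $2^{-n}$. Since $|K(r,k)|\leq C_0/(1+r)$ by Eq.~\eqref{decay}, the conditional mean is at least
\begin{equation}
\frac{c_0-C_0(C_2\kappa+2^{-n})}{1+r}.
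\end{equation}
We now fix $\kappa$ and $n_0$ so that the numerator is at least $c_0/2$. The conditional mean is then at least $c_0/(6n)$.

There are $n^4$ pairs $(x,y)$, and the outcomes $m$ in all the blocks have total probability $\mu$. This proves Eq.~\eqref{BS} with $c_1=c_0/6$.

(iv) \textit{Loss and noise.} For the probabilities \eqref{p} we have $N_A=P_A\mu$ and $N_B\leq9P_B\mu$. Independent uniform outcomes form a local model, so by Eq.~\eqref{ineq} their value $\B_W$ satisfies $|\B_W|\leq3\delta_n\mu$. Consequently,
\begin{equation}
\B=g\big[v\B_S+(1-v)\B_W\big]\geq g\mu\,(c_1v-3\delta_n),\qquad
\delta_n\sqrt{N_AN_B}\leq3\delta_n\mu\sqrt{P_AP_B}.
\end{equation}
Since $\eta\leq1$, the inequality \eqref{ineq} is violated whenever
\begin{equation}
c_1v\eta>6\delta_n .
\end{equation}
For large $s$, the choice $h=n=\lfloor(\kappa\sigma^2)^{1/3}\rfloor$ satisfies Eq.~\eqref{param}. It gives $\delta_n\leq Cs^{-2/9+\varepsilon}$ and $n^2=O(s^{4/3})$. For the finitely many remaining spins, condition \eqref{threshold} is empty once $C$ is large enough. This proves Theorem~1.

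\subsection{The largest violation}

\textit{Lower bound.} Take $\Delta=0$, $h=\sigma/2$ and $n=\lfloor\sqrt{2\kappa\sigma}\rfloor$. This satisfies Eq.~\eqref{param} for large $s$. The blocks cover at least $\sigma-2n\geq\sigma/2$ outcomes, so $\mu\geq\frac14$. Equations \eqref{ineq} and \eqref{BS} give $\beta(\B)\leq3\delta_n$ and $\B(q)\geq c_1/4$. Their ratio is at least $cs^{1/6-\varepsilon}$. For the remaining spins we use $V(s)\geq1$.

\textit{Upper bound.} We write $q$ as an average of products, and reduce their size by adding independent copies with random signs. This is a form of Maurey's empirical method.

Let $|\vec c\rangle$ and $|\vec c'\rangle$ be spin coherent states along independent uniformly random directions, and let $\mathbb E$ denote the average. Put $F(\vec a,m)=\langle\vec c'|\Pi_{\vec a}^m|\vec c\rangle$. Since $d\,\mathbb E|\vec c\rangle\langle\vec c|=I$, Eq.~\eqref{q} becomes
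\begin{equation}
q(m,m'|\vec a,\vec b)=d\;\mathbb E\big[F(\vec a,m)\overline{F(\vec b,m')}\big].
\end{equation}
The sum $\sum_mF(\vec a,m)=\langle\vec c'|\vec c\rangle$ does not depend on $\vec a$.

Let $\vartheta$ and $\vartheta'$ be the angles from $\vec a$ to $\vec c$ and $\vec c'$. The spin components of a coherent state are binomially distributed, so the binomial theorem gives
\begin{equation}
w(\vec a)\equiv\sum_m|F(\vec a,m)|=\cos^{2s}\frac{\vartheta-\vartheta'}2\leq e^{-s(\vartheta-\vartheta')^2/4}.
\end{equation}
The density of $\vartheta$ is at most $\frac12$, and hence $\mathbb E\,w(\vec a)\leq\sqrt{\pi/s}$. Also $0\leq w\leq1$, and $w$ is Lipschitz on the sphere with constant $2s$.

Take $L=\lceil\sqrt s\ln s\rceil$ independent copies $F_i$, with corresponding functions $w_i$, and independent uniform signs $\epsilon_i$. Put $G=\sum_i\epsilon_iF_i$ and $Y=\sup_{\vec a}\sum_iw_i(\vec a)$. Then
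\begin{equation}\label{G}
q(m,m'|\vec a,\vec b)=\frac dL\,\mathbb E\,\mathrm{Re}\big[G(\vec a,m)\overline{G(\vec b,m')}\big],\qquad
\sum_m|G(\vec a,m)|\leq Y .
\end{equation}
Since $e^w\leq1+2w$ on $[0,1]$, for each fixed $\vec a$ we have
\begin{equation}
\mathbb E\exp\sum_iw_i(\vec a)\leq\exp\big(2L\sqrt{\pi/s}\big)\leq s^C .
\end{equation}
The sphere has a net of mesh $1/(2sL)$ with $O(s^2L^2)$ points, and $Y$ exceeds the maximum over this net by at most one. Therefore $\mathbb E\,e^Y\leq s^C$. Markov's inequality then gives $\mathbb E\,Y^2\leq C\ln^2s$.

Let $R$ be the real or the imaginary part of $G$. The sum $\tau=\sum_mR(\vec a,m)$ is independent of $\vec a$, and $\sum_m|R(\vec a,m)|\leq Y$. For each $\vec a$, add the same nonnegative amount to the positive and negative parts of $R$ until their totals are $(Y\pm\tau)/2$. This gives
\begin{equation}
R=\tfrac12(Y+\tau)\,p_+-\tfrac12(Y-\tau)\,p_-,
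\end{equation}
where $p_\pm(m|\vec a)$ are probability distributions. Products of such distributions are local. Hence every Bell expression has modulus at most $Y^2\beta(\B)$ on $R(\vec a,m)R(\vec b,m')$. By Eq.~\eqref{G},
\begin{equation}
|\B(q)|\leq\frac{2d}L\,\mathbb E\,Y^2\,\beta(\B)\leq C\sqrt s\,\ln s\;\beta(\B).
\end{equation}
This completes the proof of Theorem~2.

\section{Conclusions}\label{sec:concl}

We have extended the singlet calculation of Ref.~\cite{CRSW} from the correlation function to the full distribution at arbitrary spin, and have shown that its nonlocality grows without bound. Fix any spatial state, detectors, velocities and times with $g>0$. Fix also any positive visibility and any bound on the readout errors. By Theorem~1, the experiment has no local model for all sufficiently large $s$. So the local representations found for small $g$ \cite{Volovich,GG} have no counterpart for the full distribution that is uniform in the spin. The test also does not require neighboring outcomes to be distinguished reliably, as the parity test does.

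Both the critical efficiency and the critical visibility are $O(s^{-2/9+\varepsilon})$. The visibility threshold cannot fall faster than a power of $s$, because the noisy singlet is local for all projective measurements when $v\leq(d-1)^{-1}\sum_{k=2}^dk^{-1}$ \cite{Almeida}. Theorem~2 replaces the constant factor of Ref.~\cite{Peres} by a power of $s$. It also shows that spin components are polynomially weaker than general measurements, which reach a violation of order $d/\ln^2d$ on the same state \cite{BRSW}. There is no conflict with Ref.~\cite{KMP}, which concerns typical inequalities and leaves room for specially chosen ones.

The results are asymptotic. We have not evaluated the constants, and neighboring directions in the test differ by angles of order $1/s$. Identical particles were treated only at equal times. The exact growth exponent of $V(s)$, which lies between $\frac16$ and $\frac12$, remains open.

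\appendix*
\section{Bessel functions and Fourier restriction}

We use the following standard identities \cite{Watson}:
\begin{gather}
e^{z(t-1/t)/2}=\sum_{k\in\mathbb Z}J_k(z)t^k,\qquad J_{-k}=(-1)^kJ_k,\label{gen}\\
\sum_{k\in\mathbb Z}J_k(r)^2e^{ik\omega}=J_0\big(2r\sin\tfrac\omega2\big).\label{add}
\end{gather}
Expanding Eq.~\eqref{add} at $\omega=0$ gives
\begin{equation}\label{moments}
\sum_kJ_k(r)^2=1,\qquad\sum_kk^2J_k(r)^2=\frac{r^2}2,\qquad\sum_kk^4J_k(r)^2=\frac{r^2}2+\frac{3r^4}8 .
\end{equation}
The bound $|J_k(r)|\leq(r/2)^{|k|}/|k|!$ implies $|J_k(r)|\leq(2/3)^{|k|}$ for $r\leq\sqrt2\,n$ and $|k|>3n$. For such $r$,
\begin{equation}\label{tail}
\sum_{|k|>3n}J_k(r)^2\leq2^{-n}.
\end{equation}

The integral $\int\chi(\rho)J_0(r\rho)^2\rho\,d\rho$ is a continuous and positive function of $r\geq0$. Since $J_0(z)^2=(1+\sin2z)/(\pi z)+O(z^{-2})$, its product with $r$ tends to $\pi^{-1}\int\chi\,d\rho>0$. So for some $c_0>0$ and all $r\geq0$,
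\begin{equation}\label{lower}
\frac12\int\chi(\rho)J_0(r\rho)^2\rho\,d\rho\geq\frac{c_0}{1+r}.
\end{equation}

At $|\xi|=\rho\in(0,2)$, the Hessian of the function $\omega(|\xi|)$ has the eigenvalues
\begin{equation}
\omega''(\rho)=\frac{\rho}{4(1-\rho^2/4)^{3/2}},\qquad
\frac{\omega'(\rho)}\rho=\frac1{\rho\,(1-\rho^2/4)^{1/2}} .
\end{equation}
Both are positive, so its graph is a positively curved surface in $\mathbb R^3$. The Fourier transform of a smooth compactly supported density on such a surface decays as the inverse of the distance from the origin (Ref.~\cite{Stein}, Chap.~VIII, Sec.~3). By Eq.~\eqref{K}, for all $r\geq0$ and all $k$,
\begin{equation}\label{decay}
|K(r,k)|\leq\frac{C_0}{1+r}.
\end{equation}

Finally, we use the weighted restriction theorem of Du, Guth, Ou, Wang, Wilson and Zhang. It is Theorem~1.4 of Ref.~\cite{DGOWWZ} with $\alpha=2$, in the form for positively curved surfaces given in Remark~1.10 there (arXiv numbering).

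\textit{Let $\varphi$ be smooth, with positive definite Hessian, in a neighborhood of a compact set $D\subset\mathbb R^2$. Put $\mathcal Ef(z)=\int_De^{iz\cdot(\xi,\varphi(\xi))}f(\xi)\,d^2\xi$. Let $X$ be a measurable subset of the ball of radius $R>1$ about the origin of $\mathbb R^3$. Suppose that every ball of radius $r\geq1$ meets $X$ in volume at most $Mr^2$. Then for every $\varepsilon>0$ and every $f\in L^2(D)$,}
\begin{equation}\label{restr}
\|\mathcal Ef\|_{L^3(X)}\leq C_{\varepsilon,\varphi,D}\,M^{1/3}R^{\varepsilon}\,\|f\|_2 .
\end{equation}

This is the only deep result we rely on. It builds on the Schr\"odinger maximal estimate of Du, Guth and Li \cite{DGL}, whose proof was extended to phases with positive definite Hessian by Cho and Ko \cite{CK}.

\end{document}
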